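\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Frac}{\mathrm{Frac}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Tame and wild automorphisms of free Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $0$. Makar-Limanov and Umirbaev showed that all automorphisms of the free Poisson field in two variables over $k$ are Cremona transformations. We study the free Poisson field in $n\geq 3$ variables, calling an automorphism tame if it is a product of Cremona transformations and elementary automorphisms. For $n=3$ we prove that the tame automorphisms form an amalgamated free product, and that the whole automorphism group maps onto a free group of rank $|k|$ with all tame automorphisms in the kernel. For every $n\geq 3$ the automorphism group maps onto a free abelian group of infinite rank, and is not generated by elementary automorphisms. If $n\neq 4$, the kernel can be made to contain all tame automorphisms.
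\end{abstract}

\maketitle

\section{Introduction}

In two variables and in characteristic zero, polynomial algebras \cite{Jung,Kulk}, free associative algebras \cite{Czer,Makar} and free Poisson algebras \cite{MLTU} have only tame automorphisms. In three variables each of these statements fails. The Nagata automorphism \cite{SU} and the Anick automorphism \cite{Um} are wild, and Shestakov and Zhang \cite{SZ} found a wild automorphism of Anick type of the free Poisson algebra.

The Cremona groups $\Cr_n(k)=\Aut_k\,k(x_1,\ldots,x_n)$ show a similar contrast. The Noether--Castelnuovo theorem gives simple generators of $\Cr_2(k)$ for algebraically closed $k$, and $\Cr_2(k)$ is generated by involutions for every perfect $k$ \cite{LaSch}. For $n\geq 4$, on the other hand, $\Cr_n(\mathbb{C})$ maps onto $\ZZ$ \cite{LS}, and even onto any group of cardinality at most $|\mathbb{C}|$ \cite{BSY}.

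Let $P(x_1,\ldots,x_n)$ be the free Poisson field over a field $k$ of characteristic $0$, and let $G_n$ be its automorphism group. This group contains $\Cr_n(k)$, and Makar-Limanov and Umirbaev \cite{MLU} proved that $G_2=\Cr_2(k)$. We are not aware of any structural result on $G_n$ for $n\geq 3$. In this range $G_n$ is larger than $\Cr_n(k)$ for an obvious reason. It contains the \emph{elementary} automorphisms, which apply to one variable a fractional linear transformation over the Poisson subfield generated by the other variables, and fix those variables. We therefore call an automorphism \emph{tame} if it lies in the subgroup generated by $\Cr_n(k)$ and the elementary automorphisms, and \emph{wild} otherwise. The known wild automorphisms of free Poisson algebras become tame over the field: the Nagata automorphism lies in $\Cr_3(k)$, and the automorphism of \cite{SZ} is a product of three elementary ones.

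Our main results concern three variables. We prove that the tame subgroup of $G_3$ is an amalgamated free product of $\Cr_3(k)$ and $\PGL_2(P(y,z))\rtimes\Cr_2(k)$ (Theorem \ref{t1}). We then show that it is a very small part of $G_3$. There is a homomorphism of $G_3$ onto a free group of rank $|k|$, the largest possible rank, which kills all tame automorphisms and all elements of finite order (Theorem \ref{t2}). The simplest wild automorphism that we obtain is the involution
\[
x\mapsto x-g\{z,y\}+y\{z,g\},\quad y\mapsto g,\quad z\mapsto z,
\qquad\text{where } g=\frac{\{z,x\}}{\{z,\{z,y\}\}}.
\]
For every $n\geq 4$ we map $G_n$ onto a free abelian group of infinite rank, killing all tame automorphisms if $n\geq 5$ (Theorem \ref{t3}). It follows that $G_n$ is generated by elements of finite order exactly when $n\leq 2$, and that for algebraically closed $k$ the same holds for elementary automorphisms. Wild automorphisms exist for $n=3$ and for all $n\geq 5$. We have not been able to decide whether they exist for $n=4$.

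The idea of comparing leading terms of differentials is taken from \cite{MLU}. We combine it with Cohn's reduction for free Lie algebras \cite{Cohn} to obtain an action of $G_3$ on a tree. Compare the amalgamated product structure for free Lie algebras of rank three in \cite{ANU}. The involution above comes from control theory. It exchanges two flat outputs of the system $\sigma'=-y'g'$, an example due, as far as we know, to Rouchon \cite{Rouchon}. For $n\geq 4$ we carry the motivic invariant of Lin and Shinder \cite{LS,LS2} over to $G_n$ and evaluate it on their transformations attached to quintic curves of genus one.

Section 2 fixes the notation. In Section 3 we study free generating systems of the Lie algebra of differentials. The tree and the tame subgroup of $G_3$ are described in Section 4, and the free quotient of $G_3$ is constructed in Section 5. Section 6 treats the case $n\geq 4$.

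\section{Definitions and notations}

Throughout, $k$ is a field of characteristic $0$. Fix a multihomogeneous basis $e_1,e_2,\ldots$ of the free Lie algebra over $k$ on $x_1,\ldots,x_n$, with $e_i=x_i$ for $i\leq n$. The free Poisson algebra is the polynomial ring $P=k[e_1,e_2,\ldots]$ with $\{e_i,e_j\}=[e_i,e_j]$. The free Poisson field $Q=P(x_1,\ldots,x_n)$ is its field of fractions, and $G_n$ is the group of $k$-automorphisms of $Q$ preserving the bracket. The Poisson subfield generated by some of the $x_i$ is the field of rational functions in those $e_j$ that involve only these $x_i$. We write $q_e$ for the partial derivative of $q\in Q$ with respect to a basis element $e$.

Let $L=\Omega_{Q/k}$ be the space of K\"ahler differentials, with $Q$-basis $de_1,de_2,\ldots$. An element $q\in Q$ is a rational function of a given set of the $e_j$ if and only if $dq$ lies in the span of their differentials. The space $L$ is a Lie algebra over $k$ under the bracket
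\begin{equation}\label{f1}
[a\,df,\,b\,dg]=ab\,d\{f,g\}+a\{f,b\}\,dg-b\{g,a\}\,df
\end{equation}
(see \cite{Hueb}). In particular, $[df,dg]=d\{f,g\}$, and
\begin{equation}\label{f2}
[a\alpha,b\beta]\in ab[\alpha,\beta]+Q\alpha+Q\beta\qquad(a,b\in Q,\ \alpha,\beta\in L).
\end{equation}
The group $G_n$ acts on $L$ by $\varphi(a\,df)=\varphi(a)\,d\varphi(f)$ and preserves the bracket.

Subspaces, spans and dimensions in $L$ are always taken over $Q$. For $U\subseteq L$ we denote by $\langle U\rangle$ the smallest subspace that contains $U$ and is closed under the bracket. By (\ref{f2}), $\langle\alpha_1,\ldots,\alpha_r\rangle$ is spanned by the Lie monomials in $\alpha_1,\ldots,\alpha_r$.

A subspace $U$ is \emph{integrable} if it is spanned by exact differentials. This property is $G_n$-invariant, and it implies $d\omega\in U\wedge L$ for all $\omega\in U$.

A tuple $\alpha=(\alpha_1,\ldots,\alpha_n)$ in $L$ is a \emph{free system} if the elements $e_j(\alpha)$, $j\geq 1$, form a $Q$-basis of $L$. The span of a free system is a \emph{frame}. For example,
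\[
V_0=\spn(dx_1,\ldots,dx_n)
\]
is a frame. The group $G_n$ permutes the frames.

\section{Differentials of free Poisson fields}

Let $\alpha$ be a free system, and give the $\alpha_i$ positive integer weights. Let $L_m$ be the span of the $e_j(\alpha)$ of weight at most $m$. By (\ref{f2}), $[L_l,L_m]\subseteq L_{l+m}$, and the induced bracket on $\gr L=\bigoplus_m L_m/L_{m-1}$ is $Q$-bilinear. Hence $\gr L$ is the free Lie algebra \emph{over $Q$} on the classes of $\alpha_1,\ldots,\alpha_n$.

For $0\neq\beta\in L$ let $\deg\beta$ be the least $m$ with $\beta\in L_m$, and let $\bar\beta\in L_m/L_{m-1}$ be its leading term. For a subspace $U$ let $\gr U$ be the span of the leading terms of its nonzero elements.

\begin{lm}\label{l1}
Let $\alpha$ be a free system. Then every basis of $\spn(\alpha_1,\ldots,\alpha_n)$ is a free system. So is $(\alpha_1+p,\alpha_2,\ldots,\alpha_n)$ for every $p\in\langle\alpha_2,\ldots,\alpha_n\rangle$.
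\end{lm}
\begin{proof}
In the first case take all weights equal to $1$. In the second take weights $(r,1,\ldots,1)$, with $r$ so large that $p\in L_r$. In both cases the leading terms of the new tuple $\beta$ are the images of the $\bar\alpha_i$ under a graded automorphism of $\gr L$. So the leading terms of the $e_j(\beta)$ form a basis of $\gr L$, and the $e_j(\beta)$ form a basis of $L$.
\end{proof}

From now on all weights are $1$, so that $L_1$ is the frame spanned by $\alpha$. A finite-dimensional graded subspace of $\gr L$ is \emph{reduced} if none of its nonzero homogeneous elements lies in the subalgebra generated by its elements of smaller degree. By Shirshov's theorem \cite{Shir}, a homogeneous basis of a reduced subspace freely generates a free Lie algebra.

\begin{lm}\label{l2}
Let $U\subset L$ be a finite-dimensional subspace such that $\gr U$ is reduced. Then $\gr\langle U\rangle$ is the subalgebra generated by $\gr U$. If moreover $U$ is a frame, then $U=L_1$.
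\end{lm}
\begin{proof}
Choose a basis $u_1,\ldots,u_r$ of $U$ whose leading terms form a basis of $\gr U$. The basic Lie monomials in the $\bar u_i$ are linearly independent. They are the leading terms of the same monomials in the $u_i$, which span $\langle U\rangle$. This gives the first claim.

If $U$ is a frame, then $\langle U\rangle=L$, so $\gr U$ generates $\gr L$ and contains its component of degree one. Thus $L_1\subseteq U$, and both spaces have dimension $n$.
\end{proof}

Every graded subspace of dimension two is reduced. So for $n=2$ the only frame is $V_0$, and every automorphism preserves $k(x_1,x_2)$. This recovers the theorem of \cite{MLU}.

\begin{lm}\label{l3}
If $V=W\oplus Q\beta$ and $V'=W\oplus Q\beta'$ are frames, then $\beta'\in Q\beta+\langle W\rangle$.
\end{lm}
\begin{proof}
Use the filtration with $L_1=V$. By Lemma \ref{l1}, $\beta'\notin\langle W\rangle$. Let $\gamma$ be an element of least degree in $\beta'+\langle W\rangle$. Then $W+Q\gamma$ is a frame, and $\bar\gamma\notin\gr\langle W\rangle$. Since $\gr W$ lies in degree one, $\gr(W+Q\gamma)=\gr W+Q\bar\gamma$ is reduced. By Lemma \ref{l2}, $\gamma\in V$.
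\end{proof}

\begin{pr}\label{p1}
$(i)$ If $(df_1,\ldots,df_n)$ is a free system, then $x_i\mapsto f_i$ defines an endomorphism of the Poisson field $Q$.

$(ii)$ Let $1\leq r\leq n$ and $F=P(x_{r+1},\ldots,x_n)$, with $F=k$ if $r=n$. Every $F$-automorphism of the field $F(x_1,\ldots,x_r)$ extends uniquely to an element of $G_n$.
\end{pr}
\begin{proof}
$(i)$ The elements $e_j(f_1,\ldots,f_n)$ have linearly independent differentials, so they are algebraically independent. Hence the Poisson homomorphism $P\to Q$, $x_i\mapsto f_i$, is injective and extends to $Q$.

$(ii)$ Let $f_1,\ldots,f_r$ be the images of $x_1,\ldots,x_r$. Then
\[
df_i\in\sum_{j\leq r}(f_i)_{x_j}\,dx_j+\langle dx_{r+1},\ldots,dx_n\rangle,
\]
and the matrix $((f_i)_{x_j})$ is invertible. By Lemma \ref{l1}, the differentials of $f_1,\ldots,f_r$, $x_{r+1},\ldots,x_n$ form a free system. The resulting endomorphism is surjective because its image contains $F(x_1,\ldots,x_r)$.
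\end{proof}

The case $r=n$ gives the embedding $\Cr_n(k)\subseteq G_n$. The case $r=1$ gives, up to renumbering the variables, the elementary automorphisms. The group $\PGL_2(F)$ is generated by the involutions $x\mapsto a/x$ and $x\mapsto b-x$, so \emph{every elementary automorphism is a product of involutions}.

\section{Tame automorphisms in three variables}

In this section and the next, $Q=P(x,y,z)$, $G=G_3$, $F=P(y,z)$, and degrees refer to the filtration with $L_1=V_0$. A \emph{wall} is a two-dimensional subspace of a frame. Let $\cT$ be the graph whose vertices are the frames and the walls, with an edge $(W,V)$ whenever the wall $W$ is contained in the frame $V$. The group $G$ acts on $\cT$ without inversions.

\begin{pr}\label{p2}
The graph $\cT$ is a tree.
\end{pr}
\begin{proof}
For a wall $W$ let $\deg W$ be the largest degree of its elements. The space $\gr W$ is reduced, so $\gr\langle W\rangle$ is generated by $\gr W$. Consequently,
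\begin{equation}\label{f3}
\deg p>\deg W\qquad\text{for all } p\in\langle W\rangle\setminus W .
\end{equation}
For an edge $(W,V)$ choose $\gamma\in V\setminus W$ of least degree, so that $\gr V=\gr W\oplus Q\bar\gamma$. Say that $V$ is \emph{above} $W$ if $\gr V\subseteq\gr\langle W\rangle$, and that $W$ is above $V$ otherwise.

Suppose that $V$ is above $W$. Then $\bar\gamma$ is a combination of brackets of the two homogeneous generators of $\gr W$, so $\deg\gamma>\deg W$. Thus $W$ consists of the elements of $V$ of non-maximal degree. So a frame is above at most one wall, and $V_0$ is above none.

If $V\neq V_0$, then $\gr V$ is not reduced, by Lemma \ref{l2}. Some nonzero homogeneous element of $\gr V$ then lies in the subalgebra generated by those of smaller degree. The latter must span a plane, because a line is a subalgebra. Hence $V$ is above exactly one wall.

Now suppose that $W$ is above $V$. Then $\deg\gamma\leq\deg W$, since otherwise $\gr V$ would be reduced while $V\neq V_0$. Let $W$ also be above $V'$, with corresponding element $\gamma'$. By Lemma \ref{l3}, $\gamma'=q\gamma+p$ with $q\in Q$ and $p\in\langle W\rangle$. Then $p\in W$ by (\ref{f3}), and $V'=V$.

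Every wall $W$ is above some frame: take any frame $W+Q\gamma$ and replace $\gamma$ by an element of least degree in $\gamma+\langle W\rangle$.

So each vertex other than $V_0$ is above exactly one of its neighbours. Let $h(V)$ be the sum of the degrees of a homogeneous basis of $\gr V$. If $V$ is above $W$ and $W$ is above $V'$, the inequalities above give $h(V')<h(V)$. Hence descent from any vertex ends at $V_0$, and $\cT$ is a tree.
\end{proof}

Put $W_0=\spn(dy,dz)$. Let $H=\PGL_2(F)\rtimes\Cr_2(k)\subset G$, where $\PGL_2(F)$ acts on $x$, and $\Cr_2(k)$ acts on $y,z$ and fixes $x$.

\begin{theor}\label{t1}
The stabilizers of $V_0$ and $W_0$ in $G$ are $\Cr_3(k)$ and $H$. The group of tame automorphisms of $P(x,y,z)$ is the amalgamated free product
\[
\Cr_3(k)*_{\,\Cr_3(k)\cap H}H,\qquad \Cr_3(k)\cap H=\PGL_2(k(y,z))\rtimes\Cr_2(k).
\]
If $\varphi$ is tame, then every vertex of the geodesic from $V_0$ to $\varphi V_0$ is integrable.
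\end{theor}
\begin{proof}
An automorphism preserves $V_0$ if and only if it preserves $k(x,y,z)$. It preserves $W_0$ if and only if it preserves $k(y,z)$.

Let $\varphi W_0=W_0$. Multiplying by an element of $\Cr_2(k)$, we may assume that $\varphi$ fixes $y$ and $z$. By Lemma \ref{l3}, $d\varphi(x)\in Q\,dx+\langle W_0\rangle$, that is, $\varphi(x)\in F(x)$. The same holds for $\varphi^{-1}$, so $\varphi\in\PGL_2(F)$. This determines both stabilizers and their intersection.

Since $\Cr_3(k)$ contains the permutations of the variables, $\Cr_3(k)$ and $H$ generate the tame subgroup. The tame translates of the edge $(W_0,V_0)$ therefore form a connected subgraph of $\cT$, hence a subtree, and this edge is a fundamental domain for it. The decomposition follows from \cite[I.4.1, Theorem 6]{Serre}. All vertices of the subtree are integrable, which proves the last claim.
\end{proof}

\section{Wild automorphisms in three variables}

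Write $q'=\{z,q\}$. The elements $x',x'',\ldots$, $y',y'',\ldots$ and $\{y,x\}$ may be assumed to belong to the basis $e_j$. For $a\in k(z)$ we have $a'=0$ and $da\in Q\,dz$. Put
\[
g=g_a=\frac{x'}{y''+ay'},\qquad u=g'-ag,\qquad f=x-gy'+uy,
\]
\[
\omega=dx-g\,dy'+u\,dy,\qquad W(a)=\spn(dz,\omega),\qquad V(a)=\spn(dz,dy,\omega).
\]

\begin{pr}\label{p3}
For every $a\in k(z)$ there is an automorphism $\varphi_a$ of $Q$ with
\[
\varphi_a(x)=f,\qquad\varphi_a(y)=g,\qquad\varphi_a(z)=z,
\]
and $\varphi_a^{-1}=\varphi_{-a}$. The geodesic from $V_0$ to $\varphi_aV_0$ is
\begin{equation}\label{f4}
V_0\supset W_0\subset V(a)\supset W(a)\subset\varphi_aV(-a)\supset\varphi_aW_0\subset\varphi_aV_0 .
\end{equation}
The spaces $V(a)$ and $W(a)$ are not integrable, and $\varphi_a$ is wild.
\end{pr}
\begin{proof}
From $x'=g(y''+ay')$ we get $f'=u'y$. Here $u'=g''-ag'$ is nonzero, since it involves $x'''$. By (\ref{f1}), $[dz,b\,dq]=b\,dq'+b'\,dq$. So modulo $Q\,dz$ we have
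\begin{align}
[dz,\omega]&=dx'-g\,dy''-ag\,dy'+u'\,dy\equiv(y''+ay')\,dg+u'\,dy,\label{f5}\\
df&=\omega-y'\,dg+y\,du\equiv\omega+y\,[dz,dg]-(y'+ay)\,dg.\label{f6}
\end{align}
Starting from $(dz,dy,dx)$, apply Lemma \ref{l1} three times, using in turn the definition of $\omega$, (\ref{f5}) and (\ref{f6}). We find that
\[
(dz,dy,\omega),\qquad(dz,dg,\omega),\qquad(dz,dg,df)
\]
are free systems. By Proposition \ref{p1}, $\varphi_a$ is an endomorphism of $Q$. Moreover,
\[
\varphi_a\varphi_{-a}(y)=f'/u'=y,\qquad
\varphi_a\varphi_{-a}(x)=f-yg'+(y'+ay)g=x .
\]
So $\varphi_a$ is an automorphism with inverse $\varphi_{-a}$.

Since $V(-a)=W_0+Q(dx-g_{-a}\,dy')$ and $\varphi_a(g_{-a})=y$, formula (\ref{f6}) gives
\[
\varphi_aV(-a)=\spn(dz,dg,df-y\,dg')=\spn(dz,dg,\omega).
\]
Thus (\ref{f4}) is a path in $\cT$.

As $g$ involves $x'$, the forms $dz,dy,\omega,dy',dg$ are linearly independent. Hence
\[
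d\omega=dy'\wedge dg+du\wedge dy\notin V(a)\wedge L,
\]
and neither $V(a)$ nor $W(a)$ is integrable. The first two and the last two vertices of (\ref{f4}) are integrable, the middle three are not, and $dg\notin V(a)$. So the path does not backtrack, and it is the geodesic. By Theorem \ref{t1}, $\varphi_a$ is wild.
\end{proof}

The involution displayed in the Introduction is $\varphi_0$. Let $\cE_a$ be the $G$-orbit of the edge $(W_0,V(a))$. The next lemma shows that this orbit determines the vector field $a\,\partial/\partial z$ up to a projective change of $z$.

\begin{lm}\label{l4}
If $\cE_a=\cE_b$, then $a(Z)=b\,Z_z$ for some fractional linear function $Z\in k(z)$.
\end{lm}
\begin{proof}
By Theorem \ref{t1} there is $\psi\in H$ with $\psi V(a)=V(b)$. Let $X,Y,Z$ be the images of $x,y,z$. Then $k(Y,Z)=k(y,z)$, $X\in F(x)$ and $X_x\neq 0$. Put
\[
J=Z_zY_y-Z_yY_z\neq0,\qquad \Delta=\{Z,\{Z,Y\}\}+a(Z)\{Z,Y\}\in F .
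\]
Then $\psi(y')=\{Z,Y\}=Jy'$ and $\psi(g_a)=\{Z,X\}/\Delta$.

Modulo $W_0$, the form $\psi(dx-g_a\,dy')$ equals $dX-J\psi(g_a)\,dy'$, and it must be proportional to $dx-g_b\,dy'$. Comparing the coefficients of $dx$ and $dy'$ gives
\begin{equation}\label{f7}
\frac{J\{Z,X\}}{\Delta}=X_{y'}+\frac{X_x\,x'}{y''+by'} .
\end{equation}
We have
\[
\{Z,X\}\in X_x\bigl(Z_z\,x'+Z_y\{y,x\}\bigr)+F(x),
\]
and $x'$, $\{y,x\}$ are algebraically independent over $F(x)$. So (\ref{f7}) yields
\[
Z_y=0,\qquad \Delta=JZ_z(y''+by').
\]
Thus $Z\in k(z)$. Since $k(Z)$ is algebraically closed in $k(Y,Z)=k(y,z)$, the function $Z$ is fractional linear.

Now $\{Z,q\}=Z_zq'$ for all $q$, and $J=Z_zY_y$. The equation for $\Delta$ becomes
\[
Z_z^2\bigl(Y_y\,y''+Y_{yy}\,(y')^2\bigr)+a(Z)Z_zY_y\,y'=Z_z^2Y_y\,(y''+by').
\]
Comparing the terms linear in $y'$ gives $a(Z)=bZ_z$.
\end{proof}

\begin{theor}\label{t2}
Let $k$ be a field of characteristic $0$. There is a homomorphism of $\Aut\,P(x,y,z)$ onto a free group of rank $|k|$ whose kernel contains all tame automorphisms and all elements of finite order.
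\end{theor}
\begin{proof}
Let $N$ be the subgroup generated by the stabilizers of all vertices of $\cT$. It is normal, and $G/N$ is the fundamental group of the graph $G\backslash\cT$, hence free \cite[I.5.4]{Serre}. By Theorem \ref{t1}, $N$ contains the tame automorphisms. It contains the elements of finite order because each of them fixes a vertex. Since $|G|\leq|k|$, it remains to map $G/N$ onto a free abelian group of rank $|k|$.

For $b\in k(z)$ and $\varphi\in G$, take a path from $V_0$ to $\varphi V_0$. Count its edges in $\cE_b$, with sign $+$ when the path goes from a wall to a frame and with sign $-$ otherwise. As $\cT$ is a tree, the result $\chi_b(\varphi)$ does not depend on the path. As $\cE_b$ is $G$-invariant, $\chi_b:G\to\ZZ$ is a homomorphism. If $\varphi$ fixes a vertex $v$, we may follow a path from $V_0$ to $v$ and then its $\varphi$-image backwards, so $\chi_b(\varphi)=0$. Hence $\chi_b(N)=0$.

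Every edge in $\cE_b$ has an integrable wall and a non-integrable frame. Only the second and the fifth edge of (\ref{f4}) are of this kind. The second lies in $\cE_a$ and has sign $+$. The fifth lies in $\cE_{-a}$ and has sign $-$.

Put $a_\lambda=\lambda z^2(z+1)$ for $\lambda\in k^*$. On $\PP^1$ the vector field $a_\lambda\,\partial/\partial z$ has a double zero at $0$, a simple zero at $-1$, and a pole at $\infty$. A projective transformation carrying one such field to another fixes these three points, so it is the identity. By Lemma \ref{l4}, the orbits $\cE_{a_\lambda}$ are pairwise distinct.

Let $I\subset k^*$ be a set of representatives of $k^*/\{\pm1\}$. Then
\[
\chi_{a_\lambda}(\varphi_{a_\mu})=\delta_{\lambda\mu}\qquad(\lambda,\mu\in I).
\]
A path has finitely many edges, so only finitely many $\chi_{a_\lambda}$ are nonzero on a given element. Thus $(\chi_{a_\lambda})_{\lambda\in I}$ maps $G/N$ onto $\bigoplus_I\ZZ$, and $|I|=|k|$.
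\end{proof}

\begin{co}\label{c1}
Every group of cardinality at most $|k|$ is a quotient of $G_3$ by a normal subgroup containing all tame automorphisms. Every set which generates $G_3$ together with the tame automorphisms has cardinality $|k|$.
\end{co}

\section{Automorphisms in more than three variables}

Now let $n\geq 4$. The ring $P$ is factorial. Let $\cD$ be the set of its localizations $P_{(p)}$ at prime elements. These are discrete valuation rings of $Q$. For $0\neq s\in P$ the ring $P[1/s]$ is closed under the bracket, and it is generated as a Poisson algebra by $x_1,\ldots,x_n$ and $1/s$.

\begin{lm}\label{l5}
For every $\varphi\in G_n$ the symmetric difference of $\cD$ and $\varphi\cD$ is finite.
\end{lm}
\begin{proof}
Choose nonzero $r,s\in P$ with $\varphi^{-1}(x_i)\in P[1/r]$ and $\varphi(x_i)\in P[1/s]$ for all $i$. Then $\varphi(P)\subseteq P[1/s]$ and $P\subseteq\varphi(P)[1/\varphi(r)]$.

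For all but finitely many $A\in\cD$, both $s$ and $\varphi(r)$ are units of $A$. Such a ring $A$ contains $\varphi(P)$. The localization of $\varphi(P)$ dominated by $A$ contains $P$, so it equals $A$. As $\varphi(P)$ is factorial and $A$ is a discrete valuation ring, $A\in\varphi\cD$. So $\cD\setminus\varphi\cD$ is finite. Applying this to $\varphi^{-1}$ shows that $\varphi\cD\setminus\cD$ is finite too.
\end{proof}

For a $G_n$-invariant set $\cO$ of valuation rings of $Q$ put
\[
c_\cO(\varphi)=\sum_{A\in\cO}\bigl(1_{\cD}-1_{\varphi\cD}\bigr)(A),
\]
where $1_\cD$ denotes the indicator function. Since
\[
1_\cD-1_{\varphi\psi\cD}=(1_\cD-1_{\varphi\cD})+\varphi(1_\cD-1_{\psi\cD}),
\]
the map $c_\cO:G_n\to\ZZ$ is a homomorphism.

Let $R$ be the polynomial ring in a finite set of the $e_j$ that includes $x_1,\ldots,x_n$, and suppose that $\varphi$ preserves $\Frac\,R$. Then $\varphi(R[1/r])=R[1/s]$ for some nonzero $r,s\in R$. Hence $\varphi(P[1/r])=P[1/s]$, and
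\begin{equation}\label{f8}
c_\cO(\varphi)=\#\{p\mid s:\ P_{(p)}\in\cO\}-\#\{p\mid r:\ P_{(p)}\in\cO\},
\end{equation}
where $p$ runs over prime factors up to scalars. These factors lie in $R$. The residue field of $P_{(p)}$ is $\Frac(R/p)(u_1,u_2,\ldots)$, with countably many independent variables $u_i$.

We shall use the following standard fact (see \cite[IV.1]{Kollar}).
\begin{itemize}
\item[$(*)$] Let $Y$ be a geometrically integral, non-uniruled $k$-variety, and let $M$ be a finitely generated extension of $k$. Then every $k$-embedding $k(Y)\to M(u_1,u_2,\ldots)$ has its image in $M$.
\end{itemize}
Indeed, it suffices to treat one variable $u_1$. An embedding with image not in $M$ would give a dominant family of nonconstant rational curves on $Y$.

We also need two results of Lin and Shinder. Let $K$ be a field of characteristic $0$. Suppose that a birational map $\theta$ of $K$-varieties restricts to an isomorphism $U\to U'$ of dense open subsets. Define $c(\theta)$ as the formal sum of the birational classes of the prime divisors outside $U'$, minus the same sum for $U$. The first result is that $c(\theta)$ is well defined and additive under composition \cite[Section 2]{LS}.

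For the second, let $C$ be a smooth projective curve of genus one over $K$, embedded in $\PP^4_K$ by a divisor of degree $5$. Then $C$ lies on a smooth quadric, and the blow-up of this quadric along $C$ is isomorphic to the blow-up of $\PP^3_K$ along a curve isomorphic to $\Pic^2(C)$ \cite[Section 3]{LS}.

The quadric has a point of odd degree, hence a $K$-point by Springer's theorem. Composing the above birational map with the projection from this point, and inverting if necessary, we get $\theta_C\in\Cr_3(K)$ with
\begin{equation}\label{f9}
c(\theta_C)=[C\times\PP^1]-[\Pic^2(C)\times\PP^1]+\Sigma .
\end{equation}
Here $\Sigma$ is an integral combination of classes of geometrically rational surfaces.

\begin{lm}\label{l6}
Let $m\geq1$ and $K=k(t_1,\ldots,t_m)$. There are curves $C_d$ of genus one over $K$, indexed by the integers $d>m$, each with a divisor of degree $5$, with the following property. The function fields of $C_d$ and $\Pic^2(C_d)$ are the function fields of smooth projective geometrically integral $k$-varieties $Y_{d,1}$ and $Y_{d,2}$ of dimension $m+1$, and all the $Y_{d,j}$ are non-uniruled and pairwise non-birational.
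\end{lm}
\begin{proof}
The elliptic curve $E_0:\ \eta^2+\eta=\xi^3-\xi^2$ has the rational point $(0,0)$ of order $5$. Its $j$-invariant is $-4096/11$, so its only automorphisms over $\bar k$ are $\pm1$. The dual of the quotient by this point is an isogeny $E\to E_0$ with kernel $\mu_5$.

Let $B_d\to\PP^m$ be the cyclic cover $w^5=h$, where $h$ is a form of degree $5d$ over $k$ defining a smooth hypersurface. Let $\sigma_\zeta$, for $\zeta\in\mu_5$, be the deck transformation $w\mapsto\zeta w$. The space of canonical forms on $B_d$ is
\begin{equation}\label{f10}
\bigoplus_{i=0}^4H^0\bigl(\PP^m,\cO_{\PP^m}(id-m-1)\bigr).
\end{equation}
The summands are the eigenspaces of the five characters of $\mu_5$, with $i=0$ corresponding to the trivial character. Their dimensions increase strictly with $i$.

For $j=1,2$ let $Y_{d,j}$ be the quotient of $E\times B_d$ by the free action
\[
\zeta\cdot(e,b)=(e+j\zeta,\ \sigma_\zeta b),
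\]
where $\mu_5\subset E$ is written additively in the first coordinate. It is not uniruled, since its \'etale cover $E\times B_d$ has nonzero canonical forms.

Let $C_d$ be the generic fibre of $Y_{d,1}\to\PP^m$. The generic fibre of $Y_{d,2}\to\PP^m$ is an $E$-torsor whose class in $H^1(K,E)$ is twice that of $C_d$. So it is $\Pic^2(C_d)$. The projection $Y_{d,1}\to E_0$ makes $C_d$ a cover of degree $5$ of $E_0$ over $K$. The fibre over the origin is a divisor of degree $5$.

To compare these varieties we may assume $k=\bar k$. The $\mu_5$-invariant regular $1$-forms on $B_d$ descend to $\PP^m$ and so vanish. Hence $Y_{d,j}$ has irregularity one. The projection $Y_{d,j}\to E_0$ has connected fibres, so it is the Albanese map. Its pullback along $E\to E_0$ is $E\times B_d$.

A birational map $Y_{d,j}\dashrightarrow Y_{d_1,j_1}$ therefore lies over a map $e\mapsto\pm e+e_0$ of $E_0$, and lifts to a birational map $E\times B_d\dashrightarrow E\times B_{d_1}$. Comparing geometric genera gives $d=d_1$.

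Suppose that $(j,j_1)=(1,2)$, and let $\zeta$ generate $\mu_5$. The lift conjugates the deck transformation over translation by $\zeta$ to the one over translation by $\pm\zeta$. These act on $B_d$ as $\sigma_\zeta$ and $\sigma_\zeta^{\pm3}$. Translations act trivially on the invariant form of $E$, so $\sigma_\zeta$ and $\sigma_\zeta^{\pm3}$ have the same eigenvalues on (\ref{f10}), with multiplicities. But the eigenvalue of largest multiplicity is a primitive fifth root of unity $\varepsilon$ for $\sigma_\zeta$, and $\varepsilon^{\pm3}\neq\varepsilon$ for $\sigma_\zeta^{\pm3}$. This is a contradiction.
\end{proof}

\begin{theor}\label{t3}
Let $k$ be a field of characteristic $0$ and $n\geq4$. There is a homomorphism of $\Aut\,P(x_1,\ldots,x_n)$ onto a free abelian group of infinite rank. Its kernel contains all elementary automorphisms and all elements of finite order. If $n\geq5$, it contains all tame automorphisms.
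\end{theor}
\begin{proof}
Put $m=1$ if $n=4$, and $m=n-1$ if $n\geq5$. In either case we can choose distinct basis elements $t_1,\ldots,t_m$ in $F=P(x_4,\ldots,x_n)$. Apply Lemma \ref{l6} to $K=k(t_1,\ldots,t_m)$.

Let $\cO_d$ be the set of valuation rings of $Q$ containing $k$ whose residue field is $k$-isomorphic to $k(Y_{d,1})(u_1,u_2,\ldots)$. These sets are $G_n$-invariant. By $(*)$ and Lemma \ref{l6} they are pairwise disjoint. So by Lemma \ref{l5} we have a homomorphism
\[
(c_{\cO_d})_{d>m}:G_n\longrightarrow\bigoplus_{d>m}\ZZ .
\]
It kills the elements of finite order, and hence the elementary automorphisms.

We show that it is surjective. The automorphism of $K(x_1,x_2,x_3)$ given by $\theta_{C_d}$ extends to an $F$-automorphism of $F(x_1,x_2,x_3)$. By Proposition \ref{p1} it extends to some $\psi_d\in G_n$.

In (\ref{f8}) we may take $r$ and $s$ in $k[t_1,\ldots,t_m,x_1,x_2,x_3]$. Multiplying both by a suitable element of $k[t_1,\ldots,t_m]$, which $\psi_d$ fixes, we may assume that they have the same prime factors in $k[t_1,\ldots,t_m]$. These factors cancel in (\ref{f8}). The other prime factors are the prime divisors of $\mathbb{A}^3_K$ that occur in the definition of $c(\theta_{C_d})$.

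Therefore, up to sign, $c_{\cO_l}(\psi_d)$ is the sum of the coefficients in (\ref{f9}) of those surfaces whose function field $M$ satisfies
\[
M(u_1,u_2,\ldots)\cong k(Y_{l,1})(u_1,u_2,\ldots).
\]
By $(*)$ and Lemma \ref{l6}, this holds for $C_d\times\PP^1$ exactly when $l=d$, and it never holds for $\Pic^2(C_d)\times\PP^1$. It does not hold for a geometrically rational surface either. In that case $M$ lies in a purely transcendental extension of a finite extension $K_1$ of $K$. Then $(*)$ would embed $k(Y_{l,1})$ in $K_1$, whose transcendence degree is only $m$. Thus $c_{\cO_l}(\psi_d)=\pm\delta_{ld}$, which proves surjectivity.

Finally, let $n\geq5$ and $\varphi\in\Cr_n(k)$. Apply (\ref{f8}) with $R=k[x_1,\ldots,x_n]$. The fields $\Frac(R/p)$ have transcendence degree $n-1$, while $\dim Y_{d,1}=n$. By $(*)$, none of the rings $P_{(p)}$ lies in $\cO_d$. Hence $c_{\cO_d}(\varphi)=0$ for all $d$.
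\end{proof}

For $n=4$ the automorphisms $\psi_d$ lie in $\Cr_4(k)$. This is why the argument gives no wild automorphism in that case.

\begin{co}\label{c2}
Let $k$ be a field of characteristic $0$ and $n\geq1$.

$(i)$ The group $G_n$ is generated by elements of finite order if and only if $n\leq2$.

$(ii)$ If $k$ is algebraically closed, then $G_n$ is generated by elementary automorphisms if and only if $n\leq2$.

$(iii)$ If $n=3$ or $n\geq5$, then even the normal closure of the tame automorphisms is a proper subgroup of $G_n$.
\end{co}
\begin{proof}
For $n\geq3$ all claims follow from Theorems \ref{t2} and \ref{t3}. For $n=1$ we have $G_1=\PGL_2(k)$, and the claims are clear. The group $G_2=\Cr_2(k)$ is generated by involutions \cite{LaSch}. If $k$ is algebraically closed, then by the Noether--Castelnuovo theorem it is generated by $\PGL_3(k)$ and $(x,y)\mapsto(1/x,1/y)$, and all these maps are products of elementary automorphisms.
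\end{proof}

\end{document}
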